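\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\dist}{\mathrm d}
\newcommand{\PP}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\step}[1]{\medskip\noindent\textbf{(#1)}\ }

\title[The commuting graph and the rank of the centre]{The diameter of the commuting graph of a finite group with a centre of small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If the centre of a finite group is generated by three elements, then the connected components of its commuting graph have diameter at most $9$. The diameters remain bounded when four generators are allowed, and are unbounded for five.
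\end{abstract}
\maketitle

\section{Introduction}

All groups in this paper are finite. The \emph{commuting graph} $\Gamma(G)$ of a non-abelian group $G$ has vertex set $G\setminus Z(G)$, with commuting elements joined. Morgan and Parker \cite{MP} proved that its connected components have diameter at most $10$ when $Z(G)=1$. Some hypothesis is needed, since Giudici and Parker \cite{GP} found $2$-groups of class two with commuting graphs of arbitrarily large diameter. The ranks of the centres of those groups tend to infinity. We determine how large the rank of the centre may be if the diameter is to remain bounded.

Let $k(G)$ be the least number of generators of the subgroup generated by those commutators of $G$ which are central. It is at most the number of generators of $Z(G)\cap G'$, and so at most that of $Z(G)$.

\begin{theorem}\label{main}
Suppose that $k(G)\le 3$ or that $F(G)=Z(G)$. Then every connected component of $\Gamma(G)$ has diameter at most $9$.
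\end{theorem}

\begin{theorem}\label{threshold}
\begin{enumerate}
\item There is an absolute bound for the diameters of the connected components of $\Gamma(G)$ when $k(G)\le4$.
\item For each odd prime $p$ there is a group $G$ of order $p^{11}$, with $Z(G)$ elementary abelian of order $p^5$, such that $\Gamma(G)$ has a component of diameter at least $3(p+1)/2$.
\end{enumerate}
\end{theorem}

The closest earlier extension of \cite{MP} is due to Beike, Carleton, Costanzo, Heath, Lewis, Lu and Pearce \cite{Beike}. They obtain the bound $10$ when $k(G)=0$, in which case commuting in $G$ is the same as commuting in $G/Z(G)$. For soluble groups with trivial centre, Parker \cite{Pa} proved the bound $8$ and showed that it is attained. Thus the constant in Theorem~\ref{main} is within one of the best possible. We do not decide whether it can be lowered to $8$, and our bound in Theorem~\ref{threshold}(1) is not explicit.

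When $k(G)>0$, edges of $\Gamma(G/Z(G))$ may fail to lift, and even a Sylow subgroup need not be connected. We show that long paths can only come from elementary abelian subgroups of $G/Z(G)$. This leaves a question about alternating bilinear maps, the setting of the examples in \cite{GP,HZ}, which we answer using Pfaffians. The cubic surface and scroll that arise are classical; see \cite{MM}. Three other ideas are borrowed: the use of Frobenius complements from \cite{MP,Pa}, of dihedral subgroups from Brauer and Fowler \cite{BF}, and of long root elements from Segev and Seitz \cite{SS} and \cite{MP}. Our proofs depend on the classification of the finite simple groups.

Section~\ref{prelim} sets up the commutator pairing and Section~\ref{maps} treats alternating maps. Section~\ref{reduction} reduces to the case where $G/Z(G)$ is almost simple. Sections~\ref{spor}--\ref{lie} deal with that case, for an arbitrary centre, and Section~\ref{final} assembles the proofs. Notation for simple groups and their automorphisms follows \cite{GLS}, and class names follow \cite{ATLAS}.

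\section{Preliminaries}\label{prelim}

Put $Z=Z(G)$ and $X=G/Z$, and use hats for preimages in $G$. For commuting $a,b\in X$ set $\beta(a,b)=[\hat a,\hat b]\in Z$. We work with the graph $\Gamma$ on $X^\#=X\setminus\{1\}$ in which $a\sim b$ if $a$ and $b$ commute and $\beta(a,b)=1$. We call such elements adjacent even when they are equal. Distances between elements of different cosets of $Z$ are the same in $\Gamma(G)$ and in $\Gamma$. We write $\dist(x,A)$ for the distance from $x$ to $A\setminus\{1\}$, and put $C(a)=C_G(\hat a)/Z$.

The following facts are immediate and will be used constantly.
\begin{itemize}
\item $C(a)$ is the kernel of the homomorphism $\beta(a,\cdot):C_X(a)\to Z$, whose image has exponent dividing $|a|$.
\item Two non-identity elements are adjacent if they generate a cyclic group, and in particular if they commute and have coprime orders.
\item Adjacency passes to non-trivial powers. So we always take the interior vertices of a geodesic to have prime order.
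\item If $g$ centralizes $a$ and normalizes $A\le C_X(a)$, then $[A,g]\le C(a)$.
\end{itemize}

\begin{lemma}\label{frob}
Let $H\le X$ be a Frobenius complement. If $|H|$ is odd, then any two elements of $H$ of prime order are adjacent. If $|H|$ is even, then $H$ has a unique involution, and it is adjacent to all of $H^\#$.
\end{lemma}
\begin{proof}
By \cite[Lemma 2.1]{MP}, the two elements in question generate a cyclic group.
\end{proof}

\section{Alternating maps}\label{maps}

Let $F=\mathbb F_p$ and let $\beta:D\times D\to W$ be an alternating bilinear map of finite $F$-spaces. Join two points of $\PP(D)$ if they are orthogonal, and let $C(v)$ be the subspace orthogonal to $v$. Let $\delta_k$ be the supremum of the diameters of the components of all such graphs with $\dim W\le k$.

A subspace is \emph{isotropic} if $\beta$ vanishes on it. We regard each $\omega\in W^*$ as an alternating form on $D$. Note that $\dim C(v)\ge\dim D-\dim W$. If $v$ is an interior vertex of a geodesic, then $C(v)$ is not isotropic and has dimension at least $3$.

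\begin{prop}\label{three}
$\delta_3\le4$.
\end{prop}
\begin{proof}
Suppose $x_0,\dots,x_5$ is a geodesic. As $C(x_1)\cap C(x_4)=0=C(x_0)\cap C(x_5)$, we have $\dim D=6$ and $\dim W=3$. If some $C(v)$ had dimension at least $4$, it would meet both $C(x_0)$ and $C(x_5)$. So every $C(v)$ has dimension $3$, and every non-zero $\omega\in W^*$ is non-degenerate. An isotropic $C(v)$ would therefore be a whole component, so no $C(v)$ in our component is isotropic.

Put $y=x_5$ and let $w$ span $\beta(C(y),C(y))$. Choose $u\in C(x_0)$ with $\beta(u,y)=w$. Then $\dist(u,y)\ge4$. Hence $D=C(u)\oplus C(y)$, and $\beta(a,b)\neq0$ for all non-zero $a\in C(u)$ and $b\in C(y)$. It follows that neither of the ternary cubic forms
\[P(\omega)=\operatorname{Pf}(\omega),\qquad Q(\omega)=\det(\omega|_{C(u)\times C(y)})\]
has a non-trivial zero over $F$. Such a cubic is a product of three conjugate, linearly independent linear forms.

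Expand the Pfaffian in bases of $C(u)$ and $C(y)$ containing $u$ and $y$. With suitable signs this gives $P(\omega)-Q(\omega)=\omega(w')\,\omega(w)^2$, where $w'$ spans $\beta(C(u),C(u))$. So the triangles $P=0$ and $Q=0$ meet the line $\omega(w)=0$ in the same three smooth points, with the same tangents. The triangles therefore coincide. Then $P-Q$ is a non-zero multiple of $P$ with a rational zero, a contradiction.
\end{proof}

\begin{prop}\label{five}
For every odd prime $p$ there is an alternating map $F^6\times F^6\to F^5$ with zero radical whose graph has a component of diameter at least $3(p+1)/2$.
\end{prop}
\begin{proof}
Write $[\ ,\ ]$ for the determinant on $F^2$. Let $g\in\mathrm{GL}_2(p)$ induce a cycle of length $p+1$ on $\PP(F^2)$, and let $\epsilon\in F$ be a non-square. For $v=(a,b,c)$ and $v'=(a',b',c')$ in $D=(F^2)^3$ put
\begin{gather*}
f_1=[a,a'],\qquad f_2=[b,b'],\qquad f_3=[c,c'],\\
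f_4=[a,b']+[b,a'],\qquad f_5=[b,c']+[c,b'],\qquad f_6=[c,ga']+[ga,c'],
\end{gather*}
and $\beta=(f_2+\epsilon f_1,\ f_1-f_3,\ f_4,\ f_5,\ f_6)$. The points
\[\dots,\ (s,0,0),\ (0,s,0),\ (0,0,s),\ (g^{-1}s,0,0),\ \dots\]
form a cycle $\Delta$ of length $3(p+1)$.

Let $v$ be in the span of three consecutive points of $\Delta$. Then either $a,b$ or $b,c$ are linearly dependent. So one of the binary forms $f_1T_1^2+f_4T_1T_2+f_2T_2^2$ and $f_3T_1^2+f_5T_1T_2+f_2T_2^2$ splits over $F$. If $\beta(v,v')=0$, both equal $f_1(T_1^2-\epsilon T_2^2)$. Hence $C(v)$ is defined by $f_1=\dots=f_6=0$.

The map $(a,b,c)\mapsto(b,c,ga)$ preserves this system of equations and rotates $\Delta$ by one step. So it is enough to consider $v=(\lambda s,\mu s,\nu s)$ with $\mu\ne0$ or $\lambda\nu\neq0$. The first five equations say that $v'=(\lambda's,\mu's,\nu's)$, and the sixth says that $\nu\lambda'=\lambda\nu'$.

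Thus the neighbours of a point of $\Delta$ fill out the span of it and its two neighbours on $\Delta$. Any point $v\notin\Delta$ of this span has $\dim C(v)=2$, and so is not interior to a geodesic. Hence distances in $\Delta$ are distances in the whole graph. The same calculation shows that the radical is zero.
\end{proof}

\begin{prop}\label{four}
$\delta_4$ is finite.
\end{prop}
\begin{proof}
Let $x_0,\dots,x_n$ be a geodesic. We may assume that the values of $\beta$ span $W$, that $\dim W=4$, and that $n\geq 10$. Then $6\le\dim D\le8$, so we may also assume that $p$ is large.

We work over $\overline F$ and call an object \emph{rational} if it is defined over $F$. Distances refer to rational points. All varieties below have bounded complexity, so implied constants, and the constants denoted $c>0$, are absolute. We use the Lang--Weil estimates \cite{LW} in this form. A variety of dimension $e$ has $O(p^e)$ rational points. If an irreducible variety and a morphism on it are defined over $F$, and the image has dimension $e$, then the rational points have at least $cp^e$ images.

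Suppose first that $\dim D\in\{7,8\}$. Let $O$ be the open set on which $\dim C(v)=\dim D-4$. Two rational points outside $O$ are at distance at most $2$. So it suffices to bound the diameter of a component $\Psi$ of the graph induced on $O(F)$. For $x\in\Psi$, the walks of length $j$ from $x$ in $O$ form an open subset of an iterated projective bundle. The closure $A_j(x)$ of the set of their endpoints is therefore irreducible. These closures increase with $j$, and each determines the next, so they are constant for $j\geq7$. Hence $A=A_7(x)$ contains $\Psi$ and does not depend on $x\in\Psi$. Every ball of radius $7$ in $\Psi$ contains at least $c|A(F)|$ points, so $\Psi$ has bounded diameter.

From now on $\dim D=6$. Each $C(x_i)$ with $0<i<n$ meets every $4$-space, and $C(x_i)\cap C(x_{i+3})=0$. This gives:

\step{a} \emph{No rational $4$-space has all its points at mutual distance at most $4$, or contains six consecutive $x_i$. In particular $\dim C(v)\le3$ for rational $v$.}

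\medskip
Let $S\subseteq\PP(W^*)$ be the zero set of the Pfaffian, and let $Y=\{v:\dim C(v)\geq3\}$ be the union of the kernels of the forms in $S$. Call $u$ \emph{inner} if $C(u)$ is a non-isotropic $3$-space. Then $u$ is the radical of $C(u)$, the space $\beta(C(u),C(u))$ is spanned by a vector $w_u$, and $u$ lies in the kernel of a unique $\omega_u\in S$. A point of $\PP(C(u))$ whose orthogonal space has dimension $3$ is again inner.

A form $\omega\in w_u^\perp$ vanishes on $C(u)$, so it defines a $3\times3$ matrix $N_u(\omega)$ pairing $C(u)$ with $D/C(u)$. The determinant of this matrix defines $S_u=S\cap w_u^\perp$. Let $E_u\subseteq\PP(C(u))$ be the union of the kernels of the $N_u(\omega)$. It is the zero set of a cubic form, and it consists of the points of $Y\cap\PP(C(u))$, except possibly $u$.

\step{b} \emph{If distinct rational inner points $u,u'$ are orthogonal to a rational line $L$, then $L$ is isotropic, $u,u'\in L$, and $\langle w_u\rangle\ne\langle w_{u'}\rangle$.}

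If $L$ is not isotropic, then $L\oplus\langle u,u'\rangle$ contradicts (a). So $L$ is isotropic and contains $u$ and $u'$. Write $C(u)=\langle L,v\rangle$ and $C(u')=\langle L,v'\rangle$. If $\langle w_u\rangle=\langle w_{u'}\rangle$, scale so that $\beta(u',v)+\beta(u,v')=0$. Then $\lambda u+\mu u'$ is orthogonal to $\lambda v+\mu v'+L$, and $\langle L,v,v'\rangle$ contradicts (a).

\step{c} \emph{Let $\ell\subseteq S$ be a rational line. Its forms have rank $4$, and their kernels are a regulus in a rational $4$-space $J_\ell$. For every rational $v\in J_\ell$ we have $\dim(C(v)\cap J_\ell)=2$.}

By Kronecker's classification \cite{Sch}, a singular alternating pencil on a $6$-space has two blocks of size $3$, or has blocks of sizes $1$ and $5$, or has a block of size $1$ and contains a form of rank at most $2$. A block of size $1$ is a common kernel vector, which (a) excludes. In the first type the kernels are a regulus spanning a $4$-space $J_\ell$ on which $\ell$ vanishes. So every $C(v)\cap J_\ell$ with $v\in J_\ell$ has dimension at least $2$. If one had larger dimension it would meet all the others, contrary to (a).

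\medskip
Suppose $u$ is a rational inner point and $\ell\subseteq S_u$ is rational. Then $C(u)$ meets the kernel of each form in $\ell$, and $C(u)\not\le J_\ell$ by (c). So $C(u)\cap J_\ell$ is one of the $p+1$ rational lines of the opposite regulus. We call these the \emph{transversals} of $\ell$. Note also that a form of rank $4$ is a singular point of $S$ exactly when its kernel is isotropic.

\step{d} \emph{$S$ is an irreducible cubic surface over $\overline F$.}

Suppose $S$ contains a rational plane $\mathcal N$. On $\mathcal N$, the derivative of the Pfaffian in a transverse direction is a ternary quadratic form, so it has a rational zero $\omega$. By (c), $L=\ker\omega$ is a line, and it is isotropic. Take a rational $u\in L$ and let $A$ be the $4$-space orthogonal to $u$ for all forms in $\mathcal N$.

For each of the $p+1$ rational lines $\ell\subseteq\mathcal N$ through $\omega$, the space $J_\ell\cap A$ properly contains $L$. Either one of these spaces contains $C(u)$, or two of them share a rational vector $v\notin L$. In the second case $v$ is orthogonal to $L$ for all of $\mathcal N$, so $v$ is adjacent to a point of $L$. Both cases contradict (c).

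So if (d) fails, $S$ is a union of three conjugate planes, and $S(F)$ is a point or a line $\ell$. Then all of $x_1,\dots,x_{n-1}$ lie in a single kernel or in $J_\ell$, contrary to (a).

\step{e} \emph{There is at most one form of rank $2$ in $S$.}

The line joining two such forms lies in $S$, so by (c) at most one is rational. Suppose $\omega$ has rank $2$ and is not rational. Its kernel meets $C(x_1)$ and does not contain $x_1$, so $\omega\in w_{x_1}^\perp$. The same holds for the conjugates of $\omega$, which by (c) are not collinear. So $S_{x_1}$ is a triangle with conjugate vertices and has no rational point. But it contains $\omega_{x_2}$.

\medskip
Let $J_0$ be the kernel of the form of rank $2$, or $0$ if there is none. Then $Y=Y_0\cup\PP(J_0)$, where $Y_0$ is the closure of the union of the other kernels. It is irreducible, and has dimension $3$ because distinct rational forms have disjoint kernels. Let $U\subseteq Y$ be the open set of inner points $u$ for which $E_u$ is a curve. Call a rational inner point $x$ \emph{bad} if $S_x$ has a component which is not rational. In that case $S_x$ consists of three distinct lines.

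\step{f} \emph{Let $x$ be a rational inner point which is not bad. If $x\in U$, then every component of $E_x$ is rational. If $x\notin J_0$, then $x\in U$ and $E_x\subseteq U$.}

If $v\in E_x$ had $\dim C(v)\geq4$, it would be a common kernel vector for a line in $S_x$. This line would be rational, contrary to (c). So all points of $E_x$ are inner, and $v\mapsto\omega_v$ is a morphism $E_x\to S_x$ with linear fibres. If $x\in U$, each component of $E_x$ is either a fibre or the only component lying over some component of $S_x$. A line which is a fibre must be rational, as it meets its conjugates. This proves the first statement.

Now let $x\notin J_0$ and $u\in E_x\cup\{x\}$, and suppose $E_u$ is a plane. Since $C(u)\not\le J_0$, infinitely many $N_u(\omega)$ have corank $2$. These $\omega$ are singular points of $S_u$. So $S_u$ contains a double line $\ell$, and the kernels of the $N_u(\omega)$ with $\omega\in\ell$ cover $C(u)$. In particular $\omega_x\in\ell$. The kernels of the forms of rank $4$ in $\ell$ lie in the $3$-space $C(u)$, which rules out the first two Kronecker types. Hence $\ell$ also contains the form of rank $2$. So $\ell$ is rational, contrary to (c).

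\step{g} \emph{Either there are $O(p)$ bad points, or any two are at distance at most $3$.}

For a given $w$ there are at most $p+1$ rational inner points $u$ with $\langle w_u\rangle=\langle w\rangle$, provided $S\cap w^\perp$ consists of three lines. If one of the lines is rational, this follows from (b) applied to its transversals. Otherwise fix a non-degenerate rational $\omega_1\in w^\perp$, and let $\mathcal A$ be the $F$-algebra generated by the operators $\omega_1^{-1}\omega$ with $\omega\in w^\perp$. The Pfaffian is irreducible over $F$ on $w^\perp$, so each $C(u)$ is a simple $\mathcal A$-submodule of $D$, of dimension $3$. There are at most $p+1$ such submodules unless $\mathcal A\cong\mathbb F_{p^3}$. In that case $C(v)\le\mathcal Av$ for every rational $v$, contrary to (a).

By the classification of irreducible cubic surfaces \cite[\S9.2]{Do}, which holds for large $p$, there are three cases. If $S$ is a cone, its vertex $\omega$ lies on $S_x$ for every bad $x$. So every bad point is adjacent to a point of the isotropic line $\ker\omega$. If $S$ is normal and not a cone, it has at most $27$ lines, and the previous paragraph gives $O(p)$ bad points.

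Otherwise $S$ is a scroll, singular along a rational line $\ell_0$. Any three distinct coplanar lines on $S$ then include the unique line $\ell$ on $S$ skew to $\ell_0$. So each bad $x$ is orthogonal to a transversal $L$ of $\ell$. If these $L$ are never isotropic, (b) gives at most $p+1$ bad points.

Suppose one such $L$ is isotropic. Its rational points $u$ are inner and satisfy $\ell\subseteq w_u^\perp$. By (b), the planes $w_u^\perp$ are all the rational planes through $\ell$. So for every rational $\omega\in\ell_0$, the isotropic line $\ker\omega$ has a point adjacent to $L$. But each plane $w_{x_i}^\perp$ contains such an $\omega$. Hence $\dist(x_i,L)\le3$ for $0<i<n$, which is impossible as $n\geq10$.

\step{h} \emph{If $2\le i\le n-2$ and $x_i\notin J_0$, then the ball of radius $4$ about $x_i$ contains at least $cp$ bad points or at least $cp^3$ points of $Y$.}

Suppose $x_i$ is bad. We claim that $S_{x_i}$ contains a rational line. If not, its three lines are concurrent at its only rational point $\omega$, and $x_{i\pm1}\in\ker\omega$. So $N_{x_i}(\omega)=ab^T$ has rank $1$. We may take the matrices of $w_{x_i}^\perp$ to be spanned by $ab^T$, $I$ and a matrix $M$ with irreducible characteristic polynomial. Concurrency says that $\det(M-\lambda I+tab^T)$ is independent of $t$. This gives $b^TM^ja=0$ for all $j$, which is impossible.

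So $C(x_i)$ contains a transversal, whose $p+1$ rational points are inner and outside $J_0$. If they are all bad we are done. In every case, therefore, we may assume that $x_i$ is equal or adjacent to a rational inner point $x\notin J_0$ which is not bad.

By (f), the open set $U'=\{y\in U:E_y\subseteq U\}$ contains $x$, so it is dense in $Y_0$. Let $B$ be a component of $E_x$, which is rational by (f). Put
\[P_2=\{(u,v):u\in B,\ v\in E_u\},\qquad P_3=\{(u,v,y):(u,v)\in P_2,\ v\in U,\ y\in E_v\}.\]
These are families of plane cubics, of pure dimensions $2$ and $3$. The planes $\PP(C(u))$ with $u\in B$ are distinct, so they sweep out a projective threefold in $\PP^5$. For $y\in U'$ this threefold meets $\PP(C(y))$, say in $v\in\PP(C(u))$. For $y$ outside a surface we have $y\notin C(u)$, and then $(u,v,y)\in P_3$. Hence some component $Q_3$ of $P_3$ dominates $Y_0$. It lies over a component $Q_2$ of $P_2$.

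If $Q_2$ is not rational, then $E_u$ has a non-rational component for all but $O(1)$ rational $u\in B$. These $u$ are bad by (f). If $Q_2$ is rational and $Q_3$ is not, then in the same way $v$ is bad for $cp^2$ rational pairs $(u,v)\in Q_2$, giving $cp$ bad points. If $Q_3$ is rational, its rational points give $cp^3$ points $y\in Y$ with $\dist(x,y)\le3$. This proves (h).

\medskip
The balls in (h) are disjoint when their indices differ by more than $8$, and $|Y(F)|=O(p^3)$. So (g) and (h) bound the number of $x_i$ outside $J_0$, and then (a) bounds $n$.
\end{proof}

\section{The reduction to almost simple}\label{reduction}

Put $k=k(G)$ and $\delta=\max\{4,\delta_k\}$. In the next three lemmas $\delta$ is finite and $V$ is a minimal normal subgroup of $X$ which is a $p$-group. If $a$ has order $p$, the values of $\beta(a,\cdot)$ lie in a fixed elementary abelian group $W\le Z$ with $|W|\le p^k$. Call a vertex \emph{remote} if it is an end of a geodesic of length greater than $\delta$.

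\begin{lemma}\label{thin}
\begin{enumerate}
\item If a $p$-element $b\ne1$ commutes with a $p'$-element $c\neq1$, then $\dist(b,V)\le1$ or $\dist(c,V)\le1$.
\item Suppose $a$ has prime order and $\dist(a,V)\geq3$. If $|a|=p$, then $C_X(a)$ is an elementary abelian $p$-group. Otherwise $C(a)$ is a $p'$-group acting fixed-point-freely on $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $C_V(c)=1$, then $1\neq C_V(b)=[C_V(b),c]\le C(b)$.

(2) No element of $C(a)^\#$ is adjacent to a vertex of $V$. By (1), $C(a)$ is a $p$-group or a $p'$-group, and in the second case it acts fixed-point-freely. If $|a|=p$, then $C_X(a)$ is a $p$-group, so it centralizes some $z\in V^\#$. The homomorphism $(\beta(a,\cdot),\beta(z,\cdot)):C_X(a)\to W\times W$ is injective.
\end{proof}

\begin{lemma}\label{ptype}
Suppose $x$ is remote, $\dist(x,V)\ge4$, and $x,x_1,x_2$ is a geodesic with $|x_1|=p$. Then $\dist(x,V)\le\delta$. If $k\le3$, then $|V|\le p^3$.
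\end{lemma}
\begin{proof}
By Lemma~\ref{thin}, $D=C_X(x_1)$ is elementary abelian. The group $A=\langle x,x_1\rangle$ is not cyclic, and the same lemma gives $C_X(a)=D$ for all $a\in A^\#$. Put $V_0=V\cap D\neq1$.

The component of $x$ in the graph induced on $D^\#$ has diameter at most $\delta$. As $x$ is remote, it contains a vertex $b$ for which $H=C_X(b)$ is larger than $D$. Suppose $N_H(D)=D$. Then $D$ is a Sylow subgroup of $H$, and by Burnside's theorem $H$ has a normal $p$-complement $R\ne1$. This is impossible, since $R=\langle C_R(a):a\in A^\#\rangle$.

So there is $g\in N_H(D)\setminus D$. We have $[D,g]\ne1$, and $[D,g]^\#$ is adjacent to all of $C_D(g)^\#$, which includes $b$. Either $C_{V_0}(g)\ne1$ or $V_0\le[D,g]$. In both cases $x$ is joined to $V_0$ by a path in $D$, so $\dist(x,V)\le\delta$.

Now let $k\le3$. The group $C=C(x_1)$ has order at least $p^3$, and $\beta(c,v)\ne1$ for all $c\in C^\#$ and $v\in V_0^\#$. Hence $|C|=p^3$ and $|V_0|\le p^3$. Suppose $V_0<V$, and choose $g\in V\setminus V_0$ with $[D,g]\le V_0$. An element of $C^\#$ centralizing $g$ would be adjacent to $[x_1,g]\in V^\#$. So $[C,g]=V_0$ has order $p^3$, and $\beta(V_0,V_0)=1$ because $g$ centralizes $V_0$. As $|D:C|\le p^3$, we have $D=C\times V_0$. But then $V_0^\#$ is a whole component of the graph on $D^\#$, contrary to the previous paragraph.
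\end{proof}

\begin{lemma}\label{near}
Every remote vertex $x$ satisfies $\dist(x,V)\le\delta$.
\end{lemma}
\begin{proof}
Suppose not, and take a geodesic $x,x_1,x_2,x_3,x_4$. By Lemmas~\ref{thin} and~\ref{ptype}, $C(x_1)$ and $C(x_2)$ are $p'$-groups and Frobenius complements. Apply Lemma~\ref{frob}. If $|C(x_2)|$ is odd, then $x_1\sim x_3$. Otherwise the involution $t$ of $C(x_2)$ lies in $C(x_1)$, and $x\sim t\sim x_3$. Both are contradictions.
\end{proof}

\begin{lemma}\label{component}
If $K$ is a non-abelian simple subnormal subgroup of $X$ and $a\in X$ has prime order $p$, then $\dist(a,K)\le2$.
\end{lemma}
\begin{proof}
The derived subgroups of the preimages of distinct conjugates of $K$ commute. If $a$ does not normalize $K$, then $C_X(a)$ contains a diagonal copy of $K$. This is perfect, so lies in $C(a)$, and each of its non-identity elements is adjacent to its projection in $K$. If $a$ induces the same automorphism of $K$ as some $y\in K$, then $a\sim y$, or $K\le C(a)$ if $y=1$.

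In the remaining case $C(a)\cap K\ne1$ unless $C_K(a)$ is an elementary abelian $p$-group. This never happens, by the description of centralizers of outer automorphisms in \cite[\S\S4.2, 4.9, 5.2, 5.3]{GLS}. Indeed $C_K(a)$ is non-abelian or contains a non-trivial $p'$-element.
\end{proof}

\begin{theorem}\label{reduce}
Suppose $X$ is not almost simple. Then every component of $\Gamma$ has diameter at most $2\delta+4$. The diameter is at most $9$ if $k\le3$ or $F(X)=1$.
\end{theorem}
\begin{proof}
If $F(X)=1$, the socle of $X$ has at least two simple factors. Any two vertices in the union of these factors are at distance at most $2$, so Lemma~\ref{component} gives the bound $3+2+3$.

So let $V$ be an abelian minimal normal $p$-subgroup, and let $\Psi$ be a component with a remote vertex. Recall that $\delta=4$ if $k\le3$. If $C_G(\hat V)>Z$, then $C_G(\hat V)/Z$ contains a minimal normal subgroup $V_1$ of $X$, possibly $V$. All of $V^\#$ is adjacent to all of $V_1^\#$, so Lemmas~\ref{near} and~\ref{component} give the bound $2\delta+1$. We may therefore assume that
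\begin{equation}\label{selfc}
C_G(\hat V)=Z\quad\text{for every abelian minimal normal subgroup $V$ of $X$.}
\end{equation}

Let $\beta(V,V)$ have rank $k_0\geq1$. Each non-zero functional on it gives an $X$-invariant alternating form on $V$, which is non-degenerate. Fix one such form $\omega$, and let $E\cong\mathbb F_{p^e}$ be the field of self-adjoint elements of $\mathrm{End}_X(V)$. The other forms are $\omega(\lambda u,v)$ with $\lambda\in E$, so $e\geq k_0$. Moreover $\omega$ is the trace of an invariant symplectic $E$-form.

\step{Case 1: $\dim_EV\geq4$} Any two vertices of $V$ are at distance at most $2$, so Lemma~\ref{near} gives the bound $2\delta+2$. For $k\le3$ it suffices to show that a remote $x$ with $\dist(x,V)=4$ is within distance $5$ of every vertex of $V$.

Take a geodesic $x,x_1,x_2,x_3,v$ to $V$. By Lemmas~\ref{ptype}, \ref{thin} and~\ref{frob}, $x_2$ is a $p'$-element of odd order acting fixed-point-freely on $V$. So $A=C_V(x_3)=[A,x_2]$ lies in $C(x_3)$. If $\dim_EA=1$, then $A$ is degenerate, so $x_3$ has order $p$ and acts with one Jordan block. Then $x_2$ acts as a symplectic scalar $\pm1$, which is false. Hence $|A|>p^{k_0}$, and every vertex of $V$ has a neighbour in $A$.

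\step{Case 2: $\dim_EV=2$} Put $N=C_X(V)$, so that $X/N\le\SL_2(E)$. By \eqref{selfc}, $\beta$ embeds $N$ in $\mathrm{Hom}(V,W)$. Thus $N$ is a direct sum of copies of $V$, and non-trivial $p'$-elements act fixed-point-freely on it.

A $p$-element $a\notin N$ lies in a unique Sylow $p$-subgroup $P$, and so does any $p$-element outside $N$ commuting with it. The subgroup $N_P=C_N(a)=[N,a]$ depends only on $P$, and $N_P^\#$ is a clique. Let $\mathcal N$ be the union of the sets $N_P^\#$. These are the only vertices of $N$ which can have neighbours outside $N$.

Suppose such an element $a$ has no neighbour in $N$. By Lemma~\ref{thin}(1), each neighbour $a'$ of $a$ lies in $P\setminus N$. If $a'$ had a neighbour in $N$, we could write it as $[a,n]$ with $n\in N\setminus N_P$. Expanding $\beta(a'^{\,n},a^n)=1$ would then give $a\sim[a',n]\neq1$, a contradiction. So the component of $a$ does not meet $N$. Since $\Psi$ meets $V$, every $p$-element of $\Psi$ has a neighbour in $N$.

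Suppose $p=2$ or $p\nmid|X/N|$. Then every element of $X$ is a $p$-element or a $p'$-element, so $\Psi$ consists of $p$-elements. A path which leaves $N$ returns in the same clique $N_P^\#$. Hence $\Psi$ has diameter at most $\delta+2$.

Otherwise $-1\in X/N$, by Dickson's list of subgroups of $\SL_2(E)$. Each involution $t\in X$ inverts $N$, and $C_X(t)$ is a complement to $N$. So $t$ commutes with an element of $P\setminus N$ for each $P$, and that element is adjacent to all of $N_P^\#$. Thus every involution is within distance $2$ of every vertex of $\mathcal N$. Each vertex of $\Psi\setminus N$ is adjacent to $\mathcal N$ or to an involution, and each vertex of $\Psi\cap N$ is within distance $\delta$ of $\mathcal N$. This gives the bound $2\delta+4$.

Finally let $k\le3$ in this situation. If $N=V$ and $e>k_0$, or if $N>V$ and $e\geq2$, then any two vertices of $N$ have a common neighbour, and we obtain the bound $3+2+3$. Otherwise each $N_P^\#$ is a component of the graph on $N^\#$. This is clear if $N=V$ and $e=k_0$. If $e=1$, then $X/N=\SL_2(p)$, $N=V\otimes M$ and $\beta=\omega\otimes b$ for some bilinear map $b$ on $M$. By \eqref{selfc}, $b(m,m')\neq0$ for all non-zero $m,m'$, which gives the claim. So $\Psi\cap N=\mathcal N$, and the diameter is at most $1+4+1$.
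\end{proof}

\section{Almost simple groups of sporadic type}\label{spor}

In this and the next two sections $X$ is almost simple with socle $K$, and $Z$ is arbitrary. We now call a vertex \emph{remote} if it is an end of a geodesic of length $10$. Our aim is to show that there are none.

Let $Z_0$ be the centre of the quasisimple group $(\hat K)'$. It is a quotient of the Schur multiplier of $K$ on which $X$ acts trivially. The multipliers, and the actions of outer automorphisms on them, are taken from \cite[\S\S6.1, 6.3]{GLS} and \cite{ATLAS}. If $a\in K$, then $\beta(a,\cdot)$ has values in $Z_0$. In particular,
\[C(a)=C_X(a)\quad\text{if $a\in K$ has order prime to $|Z_0|$.}\]
If $Z_0=1$ and $X/K$ is cyclic, then $\Gamma=\Gamma(X)$. Let $\cI$ be the set of involutions of $K$.

\begin{lemma}\label{inv}
\begin{enumerate}
\item If $|Z_0|$ is odd and $X$ has more than one class of involutions, then any two members of $\cI$ are at distance at most $3$.
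\item If $K$ has more than one class of involutions, and $C_K(j)\le C(j)$ for some $j\in\cI$, then any two members of $\cI$ are at distance at most $4$.
\item Every involution $f\in X\setminus K$ is adjacent to a member of $\cI$ if $|Z_0|$ is odd, or if $Z_0$ has a cyclic Sylow $2$-subgroup and $K$ does not have dihedral Sylow $2$-subgroups.
\end{enumerate}
\end{lemma}
\begin{proof}
If $s,t$ are non-conjugate involutions, then $\langle st\rangle$ contains an involution $w$ commuting with both, and $\beta(w,s)=\beta(w,t)$. So $\dist(s,t)\le2$ whenever $\beta(s,w)=1$. This gives (2).

For (1), let $s,t\in\cI$. As in \cite[Lemma 3.5]{MP}, $t$ commutes with an involution $t'$ not conjugate to $s$. Then $t\sim t'$ and $\dist(s,t')\le2$.

In (3), $C_K(f)$ has even order, which settles the first case. In the second case $C(f)\cap K$ has index at most $2$ in $C_K(f)$. Also $4$ divides $|C_K(f)|$, since otherwise $K\langle f\rangle$ has Sylow $2$-subgroups of maximal class.
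\end{proof}

\begin{lemma}\label{two}
Suppose $X/K$ is a $2$-group and the conclusion of Lemma~\ref{inv}(3) holds. A remote vertex $x$ satisfies $\dist(x,\cI)\le2$ if it has even order, or is adjacent to an element of odd order whose centralizer in $K$ has even order, or has a power generating a self-centralizing subgroup of $K$ of prime order.
\end{lemma}
\begin{proof}
The first two cases are clear. In the third we may assume that $x$ generates this subgroup. Being remote, $x$ has a neighbour outside $K$, and so is adjacent to an involution.
\end{proof}

\begin{theorem}\label{sporthm}
If $K$ is sporadic, then every component of $\Gamma$ has diameter at most $9$.
\end{theorem}
\begin{proof}
Lemma~\ref{two} applies. By \cite{ATLAS}, an element $a\in K$ of odd prime order generates a self-centralizing subgroup, or has a centralizer of even order, or commutes with an element $a'$ of odd prime order whose centralizer has even order. When only the last option holds, $a\sim a'$. This is automatic unless $|a|=3$, in which case $K=\mathrm J_3$ and $C_K(a')\cong3\times\Alt(6)$. So remote vertices are within distance $3$ of $\cI$. If $|Z_0|$ is odd, members of $\cI$ are at most $3$ apart, by Lemma~\ref{inv}(1) or, for a single class, by \cite{BBHR} (see \cite[Lemma 6.2]{MP}). This gives the bound $9$.

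Suppose $|Z_0|$ is even. The last option is then needed only for class $5C$ of $\mathrm{HS}$, whose centralizer is abelian of order $25$. So remote vertices are within distance $2$ of $\cI$. If $K\ne\mathrm M_{22}$, Lemma~\ref{inv}(2) applies and gives the bound $8$. Indeed $\mathrm J_2$, $\mathrm{Suz}$, $\mathrm{Fi}_{22}$, $\mathrm{Co}_1$ and $\mathrm B$ each have an involution with perfect centralizer. For $\mathrm M_{12}$, $\mathrm{HS}$ and $\mathrm{Ru}$, faithful characters of the double covers, of degrees $12$, $56$ and $28$, are non-zero on the lifts of $2B$, $2A$ and $2A$ respectively. These lifts are therefore not conjugate to their products with the central involution.

Let $K=\mathrm M_{22}$, whose commuting graph on $\cI$ has diameter $3$ \cite{BBHR}. If $4\nmid|Z_0|$, involutions lift to involutions, so all edges of that graph are edges of $\Gamma$, and the bound is $7$. If $4$ divides $|Z_0|$, then $X=K$ and each remote vertex is adjacent to an involution. An involution centralizer has shape $2^4{:}\mathrm{Sym}(4)$, so two commuting involutions lie in an elementary abelian group of order $8$. There $\beta$ takes at most two values, so they have a common neighbour. This gives the bound $1+6+1$.
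\end{proof}

\section{Almost simple groups of alternating type}

The groups $\Alt(5)$ and $\Alt(6)$ are treated in the next section.

\begin{theorem}\label{altthm}
If $K=\Alt(n)$ with $n\geq7$, then every component of $\Gamma$ has diameter at most $9$.
\end{theorem}
\begin{proof}
Suppose first that $3\nmid|Z_0|$. Let $\mathcal T$ be the set of $3$-cycles. Disjoint $3$-cycles are adjacent, so any two members of $\mathcal T$ are at most $3$ apart. Let $x$ be remote, and let $a\in\langle x\rangle$ have prime order $p$ and be a product of $m$ disjoint cycles.

If $p=3$, or $a$ fixes three points, then $\dist(a,\mathcal T)\le1$. If $m\geq3$, then $a$ commutes with an element of order $3$, so $\dist(a,\mathcal T)\le2$. Otherwise $p\geq5$. If $m=2$, then $a$ is adjacent to one of its cycles, so again $\dist(a,\mathcal T)\le2$. If $m=1$, then $C_X(a)$ is $\langle a\rangle$ or its product with a transposition, and $x$, being remote, is adjacent to that transposition. In all cases $\dist(x,\mathcal T)\le3$, as required.

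If $3$ divides $|Z_0|$, then $X=\Alt(7)$ and the Sylow $3$-subgroups have non-abelian preimages. So every remote vertex is adjacent to an involution. If $|Z_0|=3$, an involution is adjacent to the others with the same support, and to those sharing one of its transpositions and otherwise disjoint from it. Any two supports are linked by at most two steps of the second kind, so involutions are at most $5$ apart. If $|Z_0|=6$, distinct involutions are not adjacent, and each is adjacent to just one subgroup of order $3$. Geodesics then have length at most $4$.
\end{proof}

\section{Almost simple groups of Lie type}\label{lie}

Let $K$ be of Lie type in characteristic $r$, and put $X^*=X\cap\mathrm{Inndiag}(K)$. We regard $\PSL_2(4)$, $\PSL_3(2)$, $\PSL_4(2)$, $\PSU_4(2)$, $\mathrm{Sp}_4(2)'$, $\mathrm G_2(2)'$ and ${}^2\mathrm G_2(3)'$ as $\PSL_2(5)$, $\PSL_2(7)$, $\Alt(8)$, $\mathrm{PSp}_4(3)$, $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$. For $K={}^2\mathrm F_4(2)'$ we have $\Gamma=\Gamma(X)$, and the bound is $5$ by \cite[Theorem 4.4, Lemma 8.5]{MP}. We set this group aside, and call the following cases \emph{exceptional}:
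\begin{itemize}
\item $X^*=K=\PSL_3(4)$;
\item $K$ is $\mathrm{Sp}_6(2)$, $\Omega_8^+(2)$, $\mathrm G_2(3)$, $\PSU_4(3)$ or $\Omega_7(3)$;
\item $r$ divides $|Z_0|$ and $K$ is $\PSL_2(9)$, ${}^2\mathrm B_2(8)$, $\mathrm G_2(4)$, $\mathrm F_4(2)$, $\PSU_6(2)$ or ${}^2\mathrm E_6(2)$.
\end{itemize}
Until Lemma~\ref{l34} we assume that we are not in an exceptional case. Then $|Z_0|$ divides $|\mathrm{Outdiag}(K)|$, so an $r$-element of $K$ is adjacent to everything with which it commutes. Facts about centralizers come from \cite[\S\S4.2, 4.5, 4.7, 4.9]{GLS}.

\begin{lemma}\label{torus}
If $x$ is remote, then one of the following holds.
\begin{enumerate}
\item $x$ is adjacent to an element $a$ of prime order such that $r$ divides $|C_K(a)|$.
\item $\dist(x,f)\le2$ for some $f\in X\setminus X^*$ of prime order. If $f$ is a graph automorphism, then $|C_K(f)|$ has a prime divisor which is not connected to $2$ in the prime graph of $K$.
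\item $K=\PSL_2(q)$ with $q$ odd, and $x$ is adjacent to an involution of $X^*$.
\item $K=\PSL_p^\epsilon(q)$, where $p$ is an odd prime dividing $q-\epsilon$, and $\dist(x,b)\le2$ for an element $b$ represented in some basis by $\mathrm{diag}(1,\zeta,\dots,\zeta^{p-1})$ with $|\zeta|=p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that (1), (3) and (4) fail. Let $a\sim x$ have prime order $p$. Then $a\in X^*$, and $a$ is semisimple with connected centralizer a maximal torus. Let $T_a$ be the intersection of this torus with $X^*$. A regular semisimple element of an adjoint group has order at least the Coxeter number $h$, so $p\geq h$.

Call $a$ \emph{ordinary} if $p\nmid|\mathrm{Outdiag}(K)|$. Then $a\in K$, $C(a)=C_X(a)$ and $C_{X^*}(a)=T_a$. Moreover $X^*$ has abelian Sylow $p$-subgroups, because either $p$ does not divide the order of the Weyl group, or $K=\PSL_p^\epsilon(q)$ with $p\nmid q-\epsilon$.

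If $a$ is not ordinary, then $p\geq h$ forces $K=\PSL_p^\epsilon(q)$ with $p$ dividing $q-\epsilon$. Since (3) and (4) fail, $p$ is odd and $a$ is irreducible. So $a\notin K$, the group $T_a$ is a Singer cycle, and $C_{X^*}(a)=T_a\langle b\rangle$ with $b$ as in (4). Hence $C(a)\cap X^*=T_a$. The Sylow $p$-subgroups of $N_X(T_a)/T_a$ are cyclic, with $bT_a$ generating their subgroup of order $p$. So $p\nmid|C(a):T_a|$.

Suppose $x\notin X^*$. Let $p$ divide the order of $xX^*$, let $y$ be the $p$-part of $x$, and let $a\in\langle y\rangle$ have order $p$. By the last paragraph $a$ is ordinary. A Sylow $p$-subgroup $P$ of $X^*\langle y\rangle$ containing $y$ is $(P\cap X^*)\langle y\rangle$, so it centralizes $a$. It contains a field automorphism $f$ of order $p$, because $p$ does not divide the orders of the diagonal and graph parts of $\mathrm{Out}(K)$. So $x\sim a\sim f$, and (2) holds.

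Now suppose $x\in X^*$, and take a geodesic $x,x_1,f,\dots$ from $x$. Then $x\in T=T_{x_1}$. Either $T$ is cyclic, or all powers of $x$ of prime order are ordinary. In both cases $x$ is adjacent to all of $T^\#$. Hence $f\notin X^*$.

Suppose $f$ is a graph automorphism. Then $x_1\in K$, since in type $\mathrm A$ such an $f$ inverts $\mathrm{Outdiag}(K)$. Every element $a\in T\cap K$ of prime order is adjacent to $x$, so it is ordinary, has odd order, and has $C_K(a)=T\cap K$. So the primes dividing $|T\cap K|$ form a component of the prime graph which does not contain $2$, and (2) holds.
\end{proof}

\begin{prop}\label{generic}
If $K$ is not $\PSL_2(q)$ or a Suzuki--Ree group, then every component of $\Gamma$ has diameter at most $9$.
\end{prop}
\begin{proof}
Let $\cR$ be the set of long root elements of $K$. By \cite[Lemmas 8.8 and 8.9]{MP}, any two members of $\cR$ are at distance at most $2$, and every non-trivial $r$-element of $K$ is adjacent to one. It suffices to prove that each remote $x$ satisfies
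\begin{equation}\label{good}
\dist(x,\cR)\le4\quad\text{and}\quad\dist(x,z)\le5\ \text{ for all }z\in\cR.
\end{equation}
This holds if $\dist(x,\cR)\le3$, and so in case (1) of Lemma~\ref{torus}.

In case (2), $f$ centralizes a long root element, and we are done, except in the following situations.
\begin{itemize}
\item $f$ is a graph automorphism of $\PSL_n^\epsilon(q)$ with $q$ odd, and its centralizer is an orthogonal group of degree $n$.
\item $f$ is a triality automorphism, $r\neq3$, and its centralizer has type $\mathrm A_2$.
\item $f$ is a graph-field involution of $\mathrm{Sp}_4(2^m)$, $\mathrm F_4(2^m)$ or $\mathrm G_2(3^m)$.
\end{itemize}
The first two are excluded by the lists of prime graph components in \cite{Wi,Ko}. In the first, as $K\ne\PSU_4(3)$, a prime not connected to $2$ is a primitive divisor of $(\epsilon q)^m-1$ with $m\geq n-1$ odd. It therefore does not divide the order of the orthogonal group. In the second, as $K\ne\Omega_8^+(2)$, such a prime exists only for ${}^3\mathrm D_4(q)$, where it divides $q^4-q^2+1$.

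In the third situation $\Gamma=\Gamma(X)$. So $f$ is within distance $2$ of every involution of $K$, and each $z\in\cR$ is adjacent to one. Also $f$ centralizes an $r$-element of $K$. This gives \eqref{good}.

Consider case (4), where $\cR$ consists of the transvections. For $p\geq5$ put $d=\mathrm{diag}(\zeta,\zeta^{-1},1,\dots,1)$. For $p=3$ put $d=\mathrm{diag}(\lambda,1,1)$, with $\lambda\neq1$ chosen so that $d$ represents an element of $X^*$. This is possible because $q-\epsilon>3$ or $X^*=\PGL_3(4)$. Then $b\sim d$, and $d$ is adjacent to a transvection.

Given $z\in\cR$, choose a vector $v$ and a covector $\phi$ fixed by both $d$ and $z$, taking $\phi=(\cdot,v)$ in the unitary case. For $p\geq5$ the common fixed spaces have dimension at least $2$, so we can arrange that $\phi(v)=0$. For a suitable scalar $c$, the matrix $1+c\,v\otimes\phi$ is a transvection or, when $p=3$, a homology with eigenvalue $\lambda$. It represents a common neighbour of $d$ and $z$. So \eqref{good} holds.
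\end{proof}

\begin{lemma}\label{rankone}
If $K$ is $\PSL_2(q)$ or a Suzuki--Ree group, then every component of $\Gamma$ has diameter at most $9$.
\end{lemma}
\begin{proof}
For $K={}^2\mathrm F_4(q)$, Lemma~\ref{torus} puts every remote vertex within distance $3$ of $\cI$. There are two classes of involutions, so Lemma~\ref{inv}(1) gives the result. We may therefore assume that $K$ has Lie rank one.

Suppose $X$ contains no field automorphism of prime order. Then all elements of prime order lie in $X^*$, and $X=X^*$ unless $K=\PSL_2(q)$ with $q$ odd and $|X:K|=2$. If $Z_0=1$, then $\Gamma=\Gamma(X)$. For $r=2$ the components lie in Sylow subgroups or tori. For $r$ odd, \cite[Theorem 4.4, Lemmas 8.1 and 8.2]{MP} bound the diameters for $X^*$ by $6$ in type $\mathrm A_1$ and by $8$ for ${}^2\mathrm G_2(q)$, which gives $8$ for $X$. If $|Z_0|=2$, adjacency on $X^*$ is transitive, because non-central elements of $\mathrm{GL}_2(q)$ have abelian centralizers. Geodesics then have length at most $3$.

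So assume that $X$ contains field automorphisms of prime order. Let $\mathcal Z$ be the set of non-trivial elements which are central in a Sylow $r$-subgroup of $K$ and centralized by such an automorphism. Let $u\in\mathcal Z$ be central in the Sylow subgroup $U$, and let $U_1$ be another. Since $U$ is transitive on the remaining Sylow subgroups, some field automorphism centralizes $u$ and normalizes $U_1$. It centralizes an element of $Z(U_1)^\#$. Hence any two members of $\mathcal Z$ are at most $3$ apart.

In cases (1) and (2) of Lemma~\ref{torus} we have $\dist(x,\mathcal Z)\le3$. In case (3), let $a\in X^*$ be an involution adjacent to $x$. If $X$ contains a field automorphism of odd prime order, then $a$ commutes with one. If $a\in K$ and $f$ is a field involution, then $a$ is conjugate into $C_K(f)'\le C(f)$. In both cases $\dist(x,\mathcal Z)\le3$ again.

There remains the case where $X^*=\PGL_2(q)$, the group $X/K$ is a $2$-group, $q$ is a square and $a\notin K$. Here $a$ lies in a cyclic torus $T$ of order $q+1$, and $N_X(T)/T$ is a cyclic $2$-group whose involution inverts $T$. If $|Z_0|=2$, this gives $C(c)=T$ for all $c\in T$ of prime order. Then $T^\#$ is a component and $x$ is not remote.

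If $Z_0=1$, we use $\cI$ in place of $\mathcal Z$ for all remote vertices. By Lemma~\ref{inv}, its members are at most $3$ apart, and every involution of $X$ is adjacent to one. So $\dist(x,\cI)\le3$ in cases (2) and (3), and in case (1) unless $a$ is an $r$-element. Then either $x$ has even order, or $x$ lies in an abelian Sylow $r$-subgroup and is within distance $2$ of a field involution. So $\dist(x,\cI)\le3$ here too.
\end{proof}

We turn to the exceptional cases.

\begin{lemma}\label{l34}
If $X^*=K=\PSL_3(4)$, then every component of $\Gamma$ has diameter at most $9$.
\end{lemma}
\begin{proof}
Here $X/K$ is a $2$-group. The centralizer in $K$ of an outer involution is $3^2{:}\mathrm Q_8$, $\PSL_3(2)$ or $\Alt(5)$, so its derived subgroup meets $\cI$. The elements of order $3$ in $K$ are all conjugate and have centralizer $3^2$, and those of order $5$ or $7$ are self-centralizing. So a remote vertex is adjacent to an involution, and is within distance $2$ of $\cI$.

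Let $M\cong4\times4$ be the $2$-part of the multiplier. The group $\mathrm{Out}(K)$ acts faithfully on $M$, and its elements of order $3$ have no non-trivial fixed points. Since $\cI$ is a single class, its members lift to involutions in the cover with centre $M/M^2$. So on commuting pairs from $\cI$, the values of $\beta$ lie in the image of $M^2$ in $Z_0$. The involutions are the elations, the root subgroups correspond to flags, and the elations with a given centre or axis form a group $2^4$. Each root subgroup is the centre of a Sylow $2$-subgroup and lies in its derived subgroup, so it is a clique.

Suppose $\beta$ takes at most two values on each $2^4$. Then an involution has a neighbour in every root subgroup with the same centre or axis. Any two flags are joined by a gallery of length at most $3$, so members of $\cI$ are at most $4$ apart. This gives the bound $8$.

Otherwise $M$ embeds in $Z_0$, so $X=K$. By the symmetry under $\mathrm{Aut}(K)$, the values of $\beta$ on each $2^4$ generate $M^2$. As $\SL_2(4)$ is transitive on $(2^4)^\#$, an involution is adjacent only to the involutions in its own root subgroup. There are then no remote vertices.
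\end{proof}

\begin{lemma}\label{rest}
In the other exceptional cases every component of $\Gamma$ has diameter at most $9$.
\end{lemma}
\begin{proof}
Centralizer orders and structures are from \cite{ATLAS}.

\emph{$K=\PSL_2(9)$ with $3$ dividing $|Z_0|$.} Then $X$ is $K$ or $\mathrm M_{10}$, and each Sylow $3$-subgroup contains the centralizers of its non-identity elements. Components of $3$-elements therefore lie in groups of order $9$. The others are unchanged on passing to $G/O_3(Z)$, where Lemma~\ref{rankone} applies.

\emph{$K={}^2\mathrm B_2(8)$ with $|Z_0|$ even.} Then $X=K$, and each component lies in a cyclic torus or a Sylow $2$-subgroup $U$. The involutions of $U$ lie in $U'=Z(U)$ and so form a clique. The diameter is at most $3$.

\emph{$K=\mathrm{Sp}_6(2)$ or $\Omega_8^+(2)$.} Here $3\nmid|Z_0|$. Let $\mathcal T$ be the class of elements of order $3$ with a $2$-dimensional commutator space on the natural module. Their centralizers have order $2160$ or $77760$, which exceeds $|K|^{1/2}$. So any two have a common neighbour. Every element of order $3$ in $K$ commutes with a member of $\mathcal T$. An element $a\in X$ of prime order has $|C_K(a)|$ divisible by $3$, unless $|a|=7$ and $C_K(a)=\langle a\rangle$. So remote vertices are within distance $3$ of $\mathcal T$, and the bound is $8$.

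\emph{$K=\mathrm G_2(4)$, $\mathrm F_4(2)$, $\PSU_6(2)$ or ${}^2\mathrm E_6(2)$ with $|Z_0|$ even.} Then $|X:K|\le2$, and $Z_0$ is cyclic if $X>K$. Elements of odd prime order are self-centralizing or have centralizers of even order. The one exception is order $7$ in $\mathrm G_2(4)$, where the centralizer is cyclic of order $21$. So Lemma~\ref{two} puts remote vertices within distance $2$ of $\cI$. A long root involution has perfect centralizer, so Lemma~\ref{inv}(2) gives the bound $8$.

\emph{$K=\mathrm G_2(3)$, $\PSU_4(3)$ or $\Omega_7(3)$.} Let $\cR$ be the set of long root elements. For $z\in\cR$ in the root subgroup of $\alpha$, let $Q_z$ be the unipotent radical of the normalizer of that subgroup. The involution $h_\alpha(-1)$ centralizes $z$, and $Q_z=[Q_z,h_\alpha(-1)]$. So $Q_z\le C(z)$.

Any two members of $\cR$ lie in root subgroups for a common torus. If the roots are equal, opposite or orthogonal, then $h_\alpha(-1)$ centralizes both elements. Otherwise both lie in some $Q_z$. So members of $\cR$ are at most $2$ apart.

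Every member of $\cI$ centralizes a member of $\cR$. An element of odd prime order is self-centralizing, or has a centralizer of even order, or belongs to class $3C$ of $\mathrm G_2(3)$ or $3D$ of $\PSU_4(3)$ and so lies in some $Q_z$. By Lemma~\ref{two}, remote vertices are within distance $3$ of $\cR$, and the bound is $8$.
\end{proof}

Proposition~\ref{generic} and Lemmas~\ref{rankone}--\ref{rest} together prove the following.

\begin{theorem}\label{liethm}
If $K$ is of Lie type, then every component of $\Gamma$ has diameter at most $9$.
\end{theorem}

\section{The proofs of Theorems~\ref{main} and~\ref{threshold}}\label{final}

If $X=G/Z(G)$ is almost simple, then the classification of the finite simple groups and Theorems~\ref{sporthm}, \ref{altthm} and~\ref{liethm} give the bound $9$, whatever the centre. Otherwise Theorem~\ref{reduce} applies. The condition $F(G)=Z(G)$ is equivalent to $F(X)=1$, so Theorem~\ref{main} follows. For every $G$ we obtain the bound $2\max\{4,\delta_{k(G)}\}+4$, and Proposition~\ref{four} then proves Theorem~\ref{threshold}(1).

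For Theorem~\ref{threshold}(2), take $\beta$ from Proposition~\ref{five} and let $G=F^6\times F^5$ with product
\[(v,w)(v',w')=\bigl(v+v',\ w+w'+\tfrac12\beta(v,v')\bigr).\]
Then $Z(G)=0\times F^5$, and two elements commute exactly when their first coordinates are orthogonal. So $\Gamma(G)$ has a component of diameter at least $3(p+1)/2$. \qed

\begin{thebibliography}{99}
\bibitem{BBHR} C. Bates, D. Bundy, S. Hart and P. Rowley, Commuting involution graphs for sporadic simple groups, J. Algebra 316 (2007), 849--868.
\bibitem{Beike} N. F. Beike, R. Carleton, D. G. Costanzo, C. Heath, M. L. Lewis, K. Lu and J. D. Pearce, Extending Morgan and Parker's results about commuting graphs, arXiv:2103.07355.
\bibitem{BF} R. Brauer and K. A. Fowler, On groups of even order, Ann. of Math. 62 (1955), 565--583.
\bibitem{ATLAS} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford, 1985.
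\bibitem{Do} I. V. Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge, 2012.
\bibitem{GP} M. Giudici and C. Parker, There is no upper bound for the diameter of the commuting graph of a finite group, J. Combin. Theory Ser. A 120 (2013), 1600--1603.
\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.
\bibitem{HZ} P. Hegarty and D. Zhelezov, Can connected commuting graphs of finite groups have arbitrarily large diameter?, arXiv:1204.5456.
\bibitem{Ko} A. S. Kondrat'ev, Prime graph components of finite simple groups, Math. USSR-Sb. 67 (1990), 235--247.
\bibitem{LW} S. Lang and A. Weil, Number of points of varieties in finite fields, Amer. J. Math. 76 (1954), 819--827.
\bibitem{MM} L. Manivel and E. Mezzetti, On linear spaces of skew-symmetric matrices of constant rank, Manuscripta Math. 117 (2005), 319--331.
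\bibitem{MP} G. L. Morgan and C. W. Parker, The diameter of the commuting graph of a finite group with trivial centre, J. Algebra 393 (2013), 41--59. Numbering as in arXiv:1301.2341.
\bibitem{Pa} C. Parker, The commuting graph of a soluble group, Bull. Lond. Math. Soc. 45 (2013), 839--848.
\bibitem{Sch} R. Scharlau, Paare alternierender Formen, Math. Z. 147 (1976), 13--19.
\bibitem{SS} Y. Segev and G. M. Seitz, Anisotropic groups of type $A_n$ and the commuting graph of finite simple groups, Pacific J. Math. 202 (2002), 125--225.
\bibitem{Wi} J. S. Williams, Prime graph components of finite groups, J. Algebra 69 (1981), 487--513.
\end{thebibliography}

\end{document}
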